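\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{M\arabic{hypothesis}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sD}{\mathsf D}
\newcommand{\ee}{\varepsilon}
\newcommand{\vr}{\varrho}
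\newcommand{\bv}[1]{\lVert#1\rVert_{\mathrm{BV}}}
\newcommand{\sn}[1]{\lVert#1\rVert_{\mathrm s}}
\newcommand{\wn}[1]{\lVert#1\rVert_{\mathrm w}}
\newcommand{\ps}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Conditioned local limit theorems at all scales]{Conditioned local limit theorems at all scales for random walks on finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a centred additive functional of a finite Markov chain and let $\tau_y$ be the exit time of $y+S_n$ from $(0,\infty)$. We study $\PP_x(y+S_n\in[z,z+a],\,\tau_y>n)$ uniformly in $y$ and $z$, from $a=0$ to $a=1$. For single points we obtain a local limit theorem with a rate and with no arithmetic assumption. For non-lattice walks we deduce a quantitative theorem of Stone type, and a necessary and sufficient condition for it to hold on shrinking intervals. We then show that, for any $\kappa>0$, the asymptotics of orders $n^{-1}$ and $n^{-3/2}$ of Grama, Lauvergnat and Le Page extend to expansions with relative remainder $O(n^{-\kappa})$ if and only if the increments satisfy an explicit Diophantine condition.
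\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible aperiodic Markov chain $(X_n)_{n\ge0}$ on a finite set $\X$, a centred function $f$ and the walk $S_n=\sum_{k=1}^nf(X_k)$. Put $\tau_y=\inf\{k\ge1:y+S_k\le0\}$. This paper is about the local behaviour of $y+S_n$ on the event $\{\tau_y>n\}$.

For independent increments, conditioned local limit theorems were proved by Caravenna \cite{Car}, Vatutin and Wachtel \cite{VW} and Doney \cite{Don}, and in cones by Denisov and Wachtel \cite{DW}. Non-lattice walks on finite chains were treated by Grama, Lauvergnat and Le Page \cite[Theorems 2.4 and 2.5]{GLL}. For fixed $x$, $y$ and $a>0$ they showed that
\begin{align}
\PP_x(y+S_n\in[z,z+a],\tau_y>n)&=\frac{2aV(x,y)}{\sqrt{2\pi}\sigma^3n^{3/2}}\,z\,e^{-z^2/(2\sigma^2n)}+o(n^{-1}),\label{old1}\\
\PP_x(y+S_n\in[z,z+a],\tau_y>n)&=\frac{2V(x,y)}{\sqrt{2\pi}\sigma^3n^{3/2}}\int_z^{z+a}\sum_{x'}\nu(x')W(x',u)\,du+o(n^{-3/2}),\label{old2}
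\end{align}
the first uniformly in $z\ge0$ and the second for fixed $z$. Here $\nu$ is the invariant law, $\sigma^2$ the asymptotic variance, and $V$, $W$ are the harmonic functions of the walk and of its time reversal. Grama, Quint and Xiao \cite{GQX} obtained results of this kind for subshifts of finite type.

Finer statements are known for independent increments. Grama and Xiao \cite{GX} merged the different regimes into one heat kernel approximation, uniform in $y$ and $z$; in the lattice case their rate is $n^{-\delta/(8(3+\delta))}\log n$ under $2+\delta$ moments. Denisov, Tarasov and Wachtel \cite{DTW3} reached the rate $n^{-1/2}$ for distribution functions. Local expansions were obtained in \cite{DTW1,DTW2} and by Tarasov \cite{Tar} for integer valued walks, and the expansions of Borovkov \cite{Bor} assume an absolutely continuous component. A non-lattice walk on a finite chain is of neither type: its law is purely atomic and violates Cram\'er's condition. Without conditioning, the error terms for such laws are known to depend on Diophantine properties; see Breuillard \cite{Bre}, Dolgopyat and Fernando \cite{DF}, and Fernando and Liverani \cite{FL}. We know of no counterpart for conditioned walks, even with independent increments.

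We improve \eqref{old1} and \eqref{old2} in three ways. The differences of the values of $S_n$ generate a group $\alpha_1\Z\oplus\dots\oplus\alpha_r\Z$; let $d(t\alpha)$ be the distance from $t\alpha$ to $\Z^r$. First, Theorem \ref{Tpoint} gives the mass of each single atom, uniformly in $y$ and $z$, for lattice and non-lattice walks alike. Second, Theorem \ref{Tint} treats intervals of length $a\le1$, again uniformly in $y$ and $z$, with the rate
\begin{equation}\label{eps}
n^{-1/2}+\ee_{cn}(a),\qquad\text{where}\qquad \ee_n(a)=\sup_{t\ge1}\frac{e^{-n\,d(t\alpha)^2}}{1+at}.
\end{equation}
By Theorem \ref{Tcrit}, the conditioned local limit theorem holds at a scale $a_n$ exactly when $\ee_n(a_n)\to0$. Third, Theorem \ref{Texp} says that \eqref{old1} and \eqref{old2} extend to expansions with remainders $O(n^{-1-\kappa})$ and $O(n^{-3/2-\kappa})$ exactly when $d(t\alpha)\ge ct^{-1/(2\kappa)}$ for $t\ge1$. This equivalence has no loss, not even a logarithmic one.

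Our starting point is to lift $S_n$ to a lattice walk in $\R^r$, killed on leaving a half-space whose normal is irrational when $r\ge2$. We cut the trajectory in three, as in \cite{DW,GLL,GX}. The middle part is handled by reflection at the exit time, a classical device used for instance in \cite{DTW3}, and the outer parts by martingales. For the expansions we apply the Spitzer--Baxter factorization \cite{Spi} to the walk killed in one state only, and regard the killing in the other states as a perturbation. This step borrows from operator renewal theory \cite{Sar,Gou} and from singularity analysis \cite{FO}. Its particular difficulty is that the remainders are small only in a weak norm. The passage from bounded $z$ to $z$ of order $\sqrt n$ follows the plan of \cite{DTW2,Tar}.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{Sres}: hypotheses and statements.
\item Section \ref{Slift}: the lifted walk and its ordinary local limit theorem.
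\item Section \ref{Saux}: upper bounds for the killed walk.
\item Sections \ref{Spoint}, \ref{Sint} and \ref{Sexp}: proofs of the results on points, intervals and expansions.
\end{itemize}

The letters $c,C$ stand for positive constants which may change from line to line. They depend on the chain, on $f$ and on parameters declared fixed. We write $\E(Y;A)=\E(Y\one_A)$. Intervals may be open, closed, half-open or reduced to a point. The norm $\bv g$ is the sum of $\sup|g|$ and the total variation of $g$. If $g$ vanishes outside an interval $J$ and $\mu$ is a finite complex measure, then decomposing $g$ into monotone functions gives
\begin{equation}\label{koksma}
\Big|\int g\,d\mu\Big|\le C\bv g\sup_{I\subset J\text{ interval}}|\mu(I)|.
\end{equation}

\section{Notations and results}\label{Sres}

Let $\bP$ be the transition matrix of the chain. To make the setting stable under time reversal we allow $f:\X^2\to\R$ and set $S_n=\sum_{k=1}^nf(X_{k-1},X_k)$.

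\begin{hypothesis}\label{M1}
Some power of $\bP$ has only positive entries.
\end{hypothesis}

Let $\nu$ be the invariant probability. A \emph{path} $\pi$ is a finite sequence of states whose transitions have positive probability, and $f(\pi)$ is the sum of $f$ over these transitions. Let $\Gamma\subset\R$ be the group generated by the numbers $f(\pi)-f(\pi')$, where $\pi,\pi'$ have the same length and the same endpoints. It is finitely generated. We denote its rank by $r$ and fix a basis $\alpha=(\alpha_1,\dots,\alpha_r)$.

\begin{hypothesis}\label{M2}
One has $\E_\nu f(X_0,X_1)=0$ and $r\ge1$.
\end{hypothesis}

\begin{hypothesis}\label{M3}
One has $r\ge2$.
\end{hypothesis}

The condition $r\ge1$ only excludes bounded walks, and it gives $\sigma^2=\lim\E_xS_n^2/n>0$. Hypothesis \ref{M3} says that $t\alpha\notin\Z^r$ for $t\ne0$. By Section \ref{Slift} and \cite[Lemma 4.1]{GLL} it is the non-lattice hypothesis of \cite{GLL}. With $d(\cdot)$ the distance to $\Z^r$ and $\kappa>0$, we shall also consider the stronger condition
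\begin{equation}\tag{$\mathrm D_\kappa$}\label{D}
\inf_{t\ge1}\,t^{1/(2\kappa)}\,d(t\alpha)>0 ,
\end{equation}
which does not depend on the basis.

The dual walk is defined by $\bP^*(x,x')=\nu(x')\bP(x',x)/\nu(x)$ and $f^*(x,x')=-f(x',x)$; the objects attached to it carry a star. The harmonic functions (see \cite{GLL0} and \eqref{V} below) are
\[
V(x,y)=\lim_{n\to\infty}\E_x(y+S_n;\tau_y>n),\qquad W(x,z)=\lim_{n\to\infty}\E^*_x(z+S^*_n;\tau^*_z>n).
\]
When $f(x,x')=f(x')$, one has $W(x,z)=V^*(x,z-f(x))\one_{\{z>f(x)\}}$ in the notation of \cite{GLL}. Let $\varphi_t$ and $\gamma_t$ be the centred normal densities with covariance $\sigma^2tI$ on $\R$ and on $\R^{r-1}$, with $\gamma_t=1$ if $r=1$. Put
\[
h_t(y,z)=\varphi_t(y-z)-\varphi_t(y+z),\qquad \vr_n(y)=\min\Big(1,\frac{1+y^+}{\sqrt n}\Big),\qquad R_n(y,z)=\frac{\vr_n(y)\vr_n(z)}{\sqrt n}.
\]

In Section \ref{Slift} we complete $S_n$ to a centred additive functional $Z_n=(S_n,T_n)\in\R\times\R^{r-1}$ of asymptotic covariance $\sigma^2I$. When $X_0=x$ and $X_n=x'$, it lies in a coset $\LL_n(x,x')$ of a lattice $\LL$ of covolume $v$. Distinct points of a coset have distinct first coordinates, so each possible value of $S_n$ determines $T_n$.

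\begin{theorem}\label{Tpoint}
Assume \ref{M1} and \ref{M2}. For all $n\ge3$, $x,x'\in\X$, $y\in\R$, $z>0$ and $w=(z-y,T)\in\LL_n(x,x')$,
\begin{multline*}
\Big|\PP_x(X_n=x',\,y+S_n=z,\,\tau_y>n)-v\,\nu(x')\,h_n\big(V(x,y),W(x',z)\big)\gamma_n(T)\Big|\\
\le C\,\frac{\log n}{\sqrt n}\,\frac{R_n(y,z)}{n^{(r-1)/2}}\,e^{-c|w|^2/n}.
\end{multline*}
The factor $\log n$ can be omitted if $r=1$, or if \eqref{D} holds for some $\kappa>0$.
\end{theorem}

The logarithm comes from one explicit term (Proposition \ref{Pfine}); we do not decide whether it is needed in the remaining cases. For intervals it always disappears. Given $x,y,x'$, write
\begin{gather*}
\cE_n(g)=\E_x\big(g(y+S_n);X_n=x',\tau_y>n\big),\\
\Delta_n(g)=\cE_n(g)-\nu(x')\int_0^\infty g(u)\,h_n\big(V(x,y),W(x',u)\big)\,du,
\end{gather*}
and recall $\ee_n(a)$ from \eqref{eps}.

\begin{theorem}\label{Tint}
Assume \ref{M1}--\ref{M3}. There are $c,C>0$ with the following property. If $n\ge3$, $a\in(0,1]$ and $\ee_{cn}(a)\le1/4$, then for all $x,x'\in\X$, $y\in\R$, $z\ge0$ and all $g$ vanishing outside $[z,z+a]$,
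\[
|\Delta_n(g)|\le C\,a\,\bv g\,R_n(y,z)\,e^{-c(z-y)^2/n}\Big(\frac1{\sqrt n}+\ee_{cn}(a)\Big).
\]
\end{theorem}

Under \ref{M3}, $\ee_n(a)\to0$ for fixed $a$, so this contains \eqref{old1} and \eqref{old2}. The term $n^{-1/2}$ is the size of the first Edgeworth correction in the ordinary local limit theorem. The second term identifies the admissible scales.

\begin{theorem}\label{Tcrit}
Assume \ref{M1}--\ref{M3} and let $a_n\in(0,1]$.
\begin{enumerate}
\item If $\ee_n(a_n)\to0$, then $\Delta_n(\one_I)=o(a_nR_n(y,z))$ uniformly in $x,x',y$, in $z\ge0$ and in the intervals $I\subset[z,z+a_n]$.
\item Conversely, fix $x,y,x'$ with $V(x,y)>0$, and a compact interval $J\subset(0,\infty)$ of positive length on which $W(x',\cdot)>0$. If $\Delta_n(\one_I)=o(a_nn^{-3/2})$ uniformly in the intervals $I\subset J$ of length at most $a_n$, then $\ee_n(a_n)\to0$.
\end{enumerate}
\end{theorem}

Maximizing $t^{-1}\exp(-cnt^{-1/\kappa})$ shows that
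\begin{equation}\label{epsD}
\ee_n(a)\le Cn^{-\kappa}/a\qquad\text{under \eqref{D}}.
\end{equation}
The next theorem determines how far \eqref{old1} and \eqref{old2} can be expanded. The index $j$ runs over integers.

\begin{theorem}\label{Texp}
Assume \ref{M1}--\ref{M3} and let $\kappa>0$. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{D} holds.
\item For every $L>0$ there are bounded coefficients $U_j(x,y,x',g)$ such that, uniformly in $x,x'$, in $y\le L$ and in $g$ vanishing outside $[0,L]$ with $\bv g\le1$,
\[
\cE_n(g)=\sum_{0\le j<\kappa}\frac{U_j(x,y,x',g)}{n^{3/2+j}}+O\big(n^{-3/2-\kappa}\big).
\]
\item For all $x,y,x'$ there are polynomials $Q_j$ such that, for every $b>0$, uniformly in $z\ge b\sqrt n$ and in $g$ vanishing outside $[z,z+1]$ with $\bv g\le1$,
\[
\cE_n(g)=\sum_{0\le j<2\kappa}\frac1{n^{1+j/2}}\int g(u)\,Q_j\Big(\frac u{\sqrt n}\Big)e^{-u^2/(2\sigma^2n)}\,du+O\big(n^{-1-\kappa}\big).
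\]
\end{enumerate}
\end{theorem}

By Theorem \ref{Tint}, the leading coefficients are necessarily
\begin{equation}\label{lead}
U_0=\frac{2\nu(x')V(x,y)}{\sqrt{2\pi}\sigma^3}\int_0^\infty g(u)W(x',u)\,du,\qquad Q_0(\zeta)=\frac{2\nu(x')V(x,y)}{\sqrt{2\pi}\sigma^3}\,\zeta .
\end{equation}

\begin{corollary}\label{Cor}
\begin{enumerate}
\item Under \ref{M1}, \ref{M2} and \eqref{D}, for all $x,y$ there are numbers $u_j(x,y)$ such that
$\PP_x(\tau_y=n)=\sum_{0\le j<\kappa}u_j(x,y)n^{-3/2-j}+O(n^{-3/2-\kappa})$.
\item Hypotheses \ref{M1}--\ref{M3} alone imply no rate in \eqref{old2}. For every positive sequence $\delta_n\to0$ there are a three-state example, $x,y,x'$ and a compact interval $J$ for which
$\limsup_n\delta_n^{-1}n^{3/2}\sup_{I\subset J}|\Delta_n(\one_I)|=\infty$.
\end{enumerate}
\end{corollary}

Condition \eqref{D} is equivalent to $\max_i\operatorname{dist}(q\alpha_i/\alpha_1,\Z)\ge cq^{-1/(2\kappa)}$ for all integers $q\ge1$. By Dirichlet's theorem it fails for $\kappa>(r-1)/2$. It holds for all $\kappa<(r-1)/2$ for almost every $\alpha$, and for every algebraic $\alpha$ by Schmidt's theorem \cite{Sch}. It holds for $\kappa=(r-1)/2$ if $\alpha$ is a basis of a real number field \cite[Chapter V]{Cas}.

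For example, let $\bP$ have positive entries, let $|\X|\ge3$ and let $f$ depend on the state only. Then $\Gamma$ is generated by the differences $f(x)-f(x')$. For almost every centred $f$, both expansions therefore hold for all $\kappa<|\X|/2-1$, and they never hold for $\kappa>|\X|/2-1$. For independent steps uniform on $\{-1,-\sqrt2,1+\sqrt2\}$, the best exponent is exactly $\kappa=1/2$.

\section{The lifted walk and the perturbed operator}\label{Slift}

Hypotheses \ref{M1} and \ref{M2} are in force from now on. Fix $o\in\X$. For some $l$ there are paths $\pi_x$ of length $l$ from $o$ to each $x$, and a loop $\pi$ at $o$ of length $l+1$. Put $\beta(x)=f(\pi_x)$ and $\theta=f(\pi)-f(\pi_o)$. If $\bP(x,x')>0$, the concatenations $\pi_o\pi_x(x,x')$ and $\pi\pi_{x'}$ have the same length and endpoints. Hence
\[
f(x,x')=\ps\alpha{\xi(x,x')}+\theta+\beta(x')-\beta(x)\qquad\text{for a unique }\xi(x,x')\in\Z^r.
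\]
Let $\bar\xi=\E_\nu\xi(X_0,X_1)$, so that $\theta=-\ps\alpha{\bar\xi}$. The function
\[
\mathbf f(x,x')=\xi(x,x')-\bar\xi+(\beta(x')-\beta(x))\,\alpha/|\alpha|^2
\]
is centred and satisfies $\ps\alpha{\mathbf f}=f$. Set $\bP_\vartheta(x,x')=\bP(x,x')e^{2\pi i\ps\vartheta{\mathbf f(x,x')}}$. Matrices are normed by their largest absolute row sum.

\begin{lemma}\label{Lgap}
There is $l$ such that $\|\bP_\vartheta^l\|\le1-c\,d(\vartheta)^2$ for all $\vartheta\in\R^r$. Consequently $\|\bP^n_\vartheta\|\le Ce^{-cn\,d(\vartheta)^2}$.
\end{lemma}

\begin{proof}
By the definition of $\Gamma$, finitely many vectors $k_i=\mathbf f(\pi_i)-\mathbf f(\pi_i')$ generate $\Z^r$, where $\pi_i,\pi_i'$ have the same length and endpoints. Thus $\operatorname{dist}(\ps\vartheta{k_i},\Z)\ge c\,d(\vartheta)$ for some $i$. For a fixed large $l$ and any $x$, add a common beginning and a common end to $\pi_i,\pi_i'$ to get two paths of length $l$ from $x$. They contribute to the same entry of $\bP^l_\vartheta$, with phases differing by $2\pi\ps\vartheta{k_i}$. This lowers the absolute sum of row $x$ by at least $c\,d(\vartheta)^2$.
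\end{proof}

By perturbation theory (see \cite{GH}), for complex $\vartheta$ near $0$,
\begin{equation}\label{pert}
\bP^n_\vartheta=\lambda_\vartheta^n\Pi_\vartheta+O(e^{-cn}),\qquad \log\lambda_\vartheta=-2\pi^2\ps\vartheta{\Sigma\vartheta}+O(|\vartheta|^3),\qquad\Pi_0(x,x')=\nu(x').
\end{equation}
Here $\lambda$ and $\Pi$ are analytic, the bracket is bilinear, and $\Sigma$ is the asymptotic covariance of $\mathbf f$. Lemma \ref{Lgap} shows that $\Sigma$ is positive definite, so $\sigma^2=\ps\alpha{\Sigma\alpha}>0$. Choose a matrix $A$ with first row $\alpha$ and $A\Sigma A^\top=\sigma^2I$, and define
\begin{gather*}
Z_n=(S_n,T_n)=A\sum_{k=1}^n\mathbf f(X_{k-1},X_k),\qquad \LL=A\Z^r,\qquad v=|\det A|,\\
\LL_n(x,x')=\LL+A\big(-n\bar\xi+(\beta(x')-\beta(x))\alpha/|\alpha|^2\big).
\end{gather*}
The first coordinate is injective on $\LL$, because the $\alpha_i$ are rationally independent. We lift the dual walk by $\mathbf f^*(x,x')=-\mathbf f(x',x)$. It has the same $\alpha$, $\Sigma$ and $A$, and everything below applies to it as well.

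Let $p_n(x,x',w)=\PP_x(X_n=x',Z_n=w)$.

\begin{lemma}\label{Lllt}
For $n\ge1$ and $w=(u,T)\in\LL_n(x,x')$,
\[
|p_n(x,x',w)-v\nu(x')\varphi_n(u)\gamma_n(T)|\le Cn^{-(r+1)/2}e^{-c|w|^2/n}.
\]
\end{lemma}

\begin{proof}
We may assume $|w|\le Cn$, since otherwise $p_n=0$. Put $k=A^{-1}w$ and $\zeta=\vartheta+i\eta$, with $\eta\in\R^r$ small. Then
\[
p_n(x,x',w)=\int_{[-1/2,1/2]^r}\bP^n_\zeta(x,x')e^{-2\pi i\ps\zeta k}\,d\vartheta .
\]
The Gaussian term is the same integral over $\R^r$, with $\nu(x')e^{-2\pi^2n\ps\zeta{\Sigma\zeta}}$ in place of $\bP^n_\zeta(x,x')$. For $\vartheta$ in a small ball, \eqref{pert} bounds the difference of these two quantities by $C(|\zeta|+n|\zeta|^3)e^{-cn|\vartheta|^2+Cn|\eta|^2}+Ce^{-cn}$. Outside the ball both have integral $O(e^{-cn})$, by Lemma \ref{Lgap} and continuity in $\eta$. The error is thus at most $Cn^{-(r+1)/2}e^{Cn|\eta|^2+2\pi\ps\eta k}$. Take $\eta=-ck/n$ with $c$ small.
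\end{proof}

\section{Auxiliary bounds}\label{Saux}

If $y<-\max|f|$, then $\tau_y=1$, $V(x,y)=0$ and there is nothing to prove. So we assume $y\ge-\max|f|$, and write $\tau=\tau_y$ and $\by=(y,0)\in\R^r$. Note that $|y+S_\tau|\le C$.

Let $\chi(x)=\lim_n\E_xZ_n$. Then $M_k=\by+Z_k+\chi(X_k)$ is a martingale with bounded increments; let $N_k$ be its first coordinate. The conditional covariance $\mathsf C(X_k)$ of $M_{k+1}-M_k$ has $\nu$-mean $\sigma^2I$. So there is a matrix valued function $\Psi$ with $\Psi-\bP\Psi=\mathsf C-\sigma^2I$. Azuma's maximal inequality gives
\begin{equation}\label{azuma}
\E_x\exp\big(c\max_{k\le n}|Z_k|^2/n\big)\le C.
\end{equation}

\begin{lemma}\label{Lsurv}
For $n\ge1$, $\ \E_x(e^{c|Z_n|^2/n};\tau>n)\le C\vr_n(y)$.
\end{lemma}

\begin{proof}
We first show that $\PP_x(\tau>n)\le C\vr_n(y)$, assuming as we may that $y\le\sqrt n$. Let $\tau'$ be the first $k\ge1$ with $y+S_k\notin(0,\sqrt n]$. Stopping the martingales $N_k$ and $N_k^2+\Psi_{11}(X_k)-\sigma^2k$ gives $\PP_x(y+S_{\tau'}>\sqrt n)\le C\vr_n(y)$ and then $\E_x\tau'\le Cn\vr_n(y)$. The claim follows, and so does $\E_x\min(\tau,n)\le Cn\vr_n(y)$.

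For $|\eta|\le1$ put $m_k=\E_x\cosh\ps\eta{M_{\min(k,\tau)}-M_0}-1$. By the martingale property, $m_{k+1}\le m_k+C|\eta|^2(m_k+\PP_x(\tau>k))$. Hence $m_n\le Cn|\eta|^2\vr_n(y)e^{Cn|\eta|^2}$, and
\[
\E_x(\cosh\ps\eta{M_n-M_0};\tau>n)\le C\vr_n(y)e^{Cn|\eta|^2}.
\]
This also holds for $|\eta|>1$, since $|M_n-M_0|\le Cn$. Integrate in $\eta$ against the normal law of covariance $cI/n$, with $c$ small.
\end{proof}

Optional stopping now gives
\begin{equation}\label{V}
V(x,y)=N_0-\E_xN_\tau,\qquad|V(x,y)-y^+|\le C,
\end{equation}
and $V(x,\cdot)$ is non-negative and non-decreasing by its definition. The same is true of $W$.

For $p,p'\in\R^r$ let $q_n(x,p;x',p')=\PP_x(X_n=x',\,p+Z_n=p',\,\tau_{p_1}>n)$. Let $\bz=(z,T)=\by+w$ with $z>0$, let $n\ge3$ and put $m=\lfloor n/3\rfloor$. Reversing the last $m$ steps yields
\begin{equation}\label{three}
q_n(x,\by;x',\bz)=\nu(x')\,\E\Big(\frac{q_{n-2m}(X_m,\by+Z_m;X^*_m,\bz+Z^*_m)}{\nu(X^*_m)};\,\tau_y>m,\,\tau^*_z>m\Big),
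\end{equation}
where the two chains are independent and start from $x$ and $x'$. We shall often use two elementary facts:
\begin{equation}\label{elem}
e^{-c|w-w'|^2/n}\le e^{-c|w|^2/(2n)}e^{c|w'|^2/n},\qquad\sum_{(u,T)\in\LL',\,u\in J}e^{-c|T-T_0|^2/n}\le Cn^{(r-1)/2}.
\end{equation}
The second holds uniformly in the coset $\LL'$ of $\LL$, the unit interval $J$ and $T_0$.

\begin{lemma}\label{Lup}
For $n\ge1$,
\begin{align}
q_n(x,\by;x',\bz)&\le C\vr_n(y)\vr_n(z)n^{-r/2}e^{-c|w|^2/n},\label{up1}\\
\E_x(e^{c|Z_n|^2/n};\,y+S_n\in[z,z+1],\tau>n)&\le CR_n(y,z)\qquad(z\ge0),\label{up2}\\
\PP_x(\tau=n,Z_n=w)&\le C\vr_n(y)n^{-(r+1)/2}e^{-c|w|^2/n}\qquad(w\in\R^r).\label{up3}
\end{align}
\end{lemma}

\begin{proof}
Bounded $n$ are trivial. In \eqref{three}, bound $q_{n-2m}$ by Lemma \ref{Lllt}, separate the variables by \eqref{elem}, and apply Lemma \ref{Lsurv} to both walks. This gives \eqref{up1}. Summation gives \eqref{up2}, and \eqref{up3} follows from \eqref{up1} at time $n-1$ with $z\le C$.
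\end{proof}

\section{Proof of Theorem \ref{Tpoint}}\label{Spoint}

Write $p=(p_1,p_\perp)\in\R\times\R^{r-1}$, and let $H_t(p,p')=h_t(p_1,p_1')\gamma_t(p'_\perp-p_\perp)$ be the heat kernel of the half-space.

\subsection{Control of the middle part}

\begin{lemma}\label{Lmid}
For $y,z>0$, $n\ge1$ and $w=\bz-\by\in\LL_n(x,x')$,
\[
|q_n(x,\by;x',\bz)-v\nu(x')H_n(\by,\bz)|\le Cn^{-(r+1)/2}e^{-c|w|^2/n}\Big(1+\log^+\frac{\sqrt n}{1+z}\Big).
\]
\end{lemma}

\begin{proof}
Choose $\bz'\in\by+\LL_n(x,x')$ with negative first coordinate and within distance $C$ of $(-z,T)$. Put $D_k(x'',p)=p_k(x'',x',\bz-p)-p_k(x'',x',\bz'-p)$. A surviving walk cannot end at $\bz'$, so
\[
q_n(x,\by;x',\bz)=D_n(x,\by)-\E_x\big(D_{n-\tau}(X_\tau,\by+Z_\tau);\tau\le n\big).
\]
By Lemma \ref{Lllt}, $D_n(x,\by)=v\nu(x')H_n(\by,\bz)+O(n^{-(r+1)/2}e^{-c|w|^2/n})$.

Let $(x'',p)$ be a possible exit position at time $n-k$. Then $\bz-p$ and $\bz'-p$ both lie in $\LL_k(x'',x')$. Their lengths differ by $O(1)$, because $|p_1|\le C$. The Gaussian density is radial, so Lemma \ref{Lllt} gives
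\[
|D_k(x'',p)|\le C(k+1)^{-(r+1)/2}e^{-c|\bz-p|^2/(k+1)};
\]
for $k=0$ this is immediate. By \eqref{azuma} and \eqref{elem}, the event $\{\tau\le n/2\}$ contributes $O(n^{-(r+1)/2}e^{-c|w|^2/n})$. On $\{\tau=n-k\}$ with $k<n/2$, use \eqref{up3} and sum over $p$ by \eqref{elem}. The contribution is at most
\[
Cn^{-(r+1)/2}e^{-c|w|^2/n}(k+1)^{-1}e^{-cz^2/(k+1)}.
\]
Summation over $k$ proves the lemma.
\end{proof}

\subsection{Control of the outer parts}

Recall that $m=\lfloor n/3\rfloor$, and define
\[
b_n(x,y)=\one_{\{y\le\sqrt n\}}\,\E_x(N_\tau T_\tau;\tau\le m)\in\R^{r-1}.
\]
We claim that
\begin{equation}\label{bn}
\bv{b_n(x,\cdot)\one_{[y,y+1]}}\le C(1+y^+)\log n .
\end{equation}
Indeed, for a given trajectory the set of $u$ with $\tau_u=k$ is an interval, on which $N_k$ is a bounded affine function of the starting point $u$. For $k\ge2$, this interval meets $[y,y+1]$ only if $\tau_{y+1}>k-1$ and $y+S_{k-1}\le C$. By \eqref{up2}, the expectation of $|T_k|$ on this event is at most $C(1+y^+)/k$. Summing over $k\le m$ gives \eqref{bn}.

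\begin{lemma}\label{Lout}
There is $c_0>0$ with the following property. Let $F(t,p)$ be smooth on $[0,m]\times\R^r$ and odd in $p_1$, with $\partial_tF+\frac{\sigma^2}2\Delta F=0$. Suppose that its space derivatives of order $j\le4$ are bounded by $Kn^{-j/2}e^{c_0|p-\by|^2/n}$. Then
\[
\E_x\big(F(m,\by+Z_m);\tau>m\big)=F\big(0,(V(x,y),0)\big)-\ps{b_n(x,y)}{\nabla_\perp\partial_1F(0,0)}+O\Big(\frac{K\vr_n(y)}{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Take $K=1$, and write $\approx$ for equality up to $O(\vr_n(y)/\sqrt n)$. This error absorbs $O(1/n)$. Let
\[
Y_k=F(k,M_k)+\tfrac12\operatorname{tr}\big(\Psi(X_k)\nabla^2F(k,M_k)\big).
\]
By Taylor's formula, the conditional mean of $Y_{k+1}-Y_k$ is
\[
\partial_tF+\tfrac12\operatorname{tr}\big((\mathsf C+\bP\Psi-\Psi)(X_k)\nabla^2F\big)+O\big(n^{-3/2}e^{2c_0|Z_k|^2/n}\big),
\]
with the derivatives taken at $(k,M_k)$. The first two terms cancel. By Lemma \ref{Lsurv}, the remainders on $\{\tau>k\}$, $k<m$, have total expectation $\approx0$. Stop $Y$ at $\min(\tau,m)$. The terms with $\Psi$ are $O(1/n)$ by \eqref{azuma}, and on $\{\tau>m\}$ Lemma \ref{Lsurv} allows us to replace $M_m$ by $\by+Z_m$. Thus
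\begin{equation}\label{stop}
\E_x\big(F(m,\by+Z_m);\tau>m\big)\approx F(0,M_0)-\E_x(F(\tau,M_\tau);\tau\le m).
\end{equation}
Recall that $F$ vanishes on $\{p_1=0\}$ and that $N_\tau$ is bounded. If $y>\sqrt n$, the last expectation and $F(0,M_0)-F(0,(V,0))$ are both $O(n^{-1/2})$, and we are done.

Let $y\le\sqrt n$. On $\{\tau\le m\}$,
\[
F(\tau,M_\tau)=N_\tau\big(\partial_1F(0,0)+\ps{T_\tau}{\nabla_\perp\partial_1F(0,0)}\big)+O\Big(\Big(\frac1n+\frac{\tau+|T_\tau|^2}{n^{3/2}}\Big)e^{2c_0|T_\tau|^2/n}\Big).
\]
By \eqref{up3}, $\E_x((k+|T_k|^2)e^{2c_0|T_k|^2/k};\tau=k)\le C\vr_k(y)$, so the remainder has expectation $\approx0$. By \eqref{V}, $\E_x(N_\tau;\tau\le m)=N_0-V+O(\vr_n(y))$. Finally, since $\nabla_\perp F$ vanishes on $\{p_1=0\}$ and $N_0-V$ is bounded,
\[
F(0,M_0)\approx F(0,(N_0,0))\approx F(0,(V,0))+(N_0-V)\,\partial_1F(0,0).
\]
Inserting these relations in \eqref{stop} proves the lemma.
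\end{proof}

\subsection{Conclusion}

With $V=V(x,y)$ and $W=W(x',z)$, set
\[
B_n(z)=\partial_1h_n(0,W)\,b_n(x,y)-\partial_2h_n(V,0)\,b^*_n(x',z).
\]
The function $h_n$ is odd in each variable, and $W(x',\cdot)$ has bounded variation on unit intervals, uniformly, by \eqref{V} and monotonicity. Together with \eqref{bn} this gives, for $z\ge0$,
\begin{equation}\label{BVh}
\bv{h_n(V,W(x',\cdot))\one_{[z,z+1]}}+\frac{\bv{B_n\one_{[z,z+1]}}}{\log n}\le CR_n(y,z)e^{-c(z-y)^2/n}.
\end{equation}

\begin{proposition}\label{Pfine}
In the setting of Theorem \ref{Tpoint},
\[
q_n(x,\by;x',\bz)=v\nu(x')\big[h_n(V,W)\gamma_n(T)+\ps{B_n(z)}{\nabla\gamma_n(T)}\big]+O\big(R_n(y,z)n^{-r/2}e^{-c|w|^2/n}\big).
\]
\end{proposition}

\begin{proof}
Call an error admissible if it has the stated order. In \eqref{three} replace $q_{n-2m}/\nu(X^*_m)$ by $vH_{n-2m}$. By Lemma \ref{Lmid}, \eqref{elem} and Lemma \ref{Lsurv} the error is admissible. Indeed, by \eqref{up2} for the dual walk, the logarithm costs only the factor $1+n^{-1/2}\sum_{j\ge0}\log^+(\sqrt n/(1+j))\le C$.

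Now fix $p'=\bz+Z^*_m$ and apply Lemma \ref{Lout} to $F(t,p)=H_{n-m-t}(p,p')$, with $K=Cn^{-r/2}e^{-c|p'-\by|^2/n}$. After integration over $\{\tau^*_z>m\}$ the error is admissible. The main term is $F^*(m,(z,0)+Z_m^*)$, where
\[
F^*(t,p)=h_{n-t}(V,p_1)\gamma_{n-t}(T+p_\perp)+\partial_1h_{n-t}(0,p_1)\ps{b_n(x,y)}{\nabla\gamma_{n-t}(T+p_\perp)}.
\]
This function satisfies the assumptions of Lemma \ref{Lout} for the dual walk started at $(x',z)$, with $K=C\vr_n(y)n^{-r/2}e^{-c|w|^2/n}$. The factor $\vr_n(y)$ comes from oddness in $V$ for the first term, and from \eqref{bn} for the second. The lemma gives the announced expression, an admissible error, and one more term, which is bilinear in $b_n$ and $b_n^*$. That term vanishes unless $y,z\le\sqrt n$. It is then $O(\vr_n(y)\vr_n(z)n^{-r/2-1}(\log n)^2e^{-c|T|^2/n})$, which is admissible.
\end{proof}

The probability in Theorem \ref{Tpoint} equals $q_n(x,\by;x',\bz)$. So its inequality follows from Proposition \ref{Pfine} and \eqref{BVh}. If $r=1$, the term $B_n$ is absent. The assertion under \eqref{D} is proved in Section \ref{Slog}.

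\section{Proof of Theorems \ref{Tint} and \ref{Tcrit}}\label{Sint}

\subsection{Preliminary results}

From now on \ref{M3} holds. Let $\LL^\vee$ be the dual lattice, formed by the $(t,\omega)\in\R\times\R^{r-1}$ with $A^\top(t,\omega)\in\Z^r$. Since $A^\top(t,0)=t\alpha$, we have the following facts.
\begin{itemize}
\item[(a)] There is $c_1\in(0,1]$ such that $c_1d(t\alpha)^2\le\sigma^2|\omega|^2$ on $\LL^\vee$.
\item[(b)] For each $t\in\R$ there is $(t',\omega)\in\LL^\vee$ with $|t-t'|+|\omega|\le C\,d(t\alpha)$.
\item[(c)] Non-zero points of $\LL^\vee$ have $\omega\ne0$, by \ref{M3}. By discreteness, $|\omega|\ge c$ if moreover $|t|<1$.
\end{itemize}
Put $\hat g(t)=\int g(u)e^{-2\pi itu}du$. For a coset $\LL'$ of $\LL$ and a Schwartz function $g$, Poisson's formula reads
\begin{equation}\label{poisson}
v\sum_{(u,T)\in\LL'}g(u)\gamma_n(T)=\sum_{(t,\omega)\in\LL^\vee}e_{t,\omega}\,\hat g(t)\,e^{-2\pi^2\sigma^2n|\omega|^2},\qquad|e_{t,\omega}|=1,\quad e_{0,0}=1 .
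\end{equation}
With $\nabla\gamma_n$ in place of $\gamma_n$, each term on the right is multiplied by $2\pi i\omega$.

\begin{lemma}\label{Lequi}
Let $n\ge1$ be real, $a\in(0,1]$ and $\ee=\ee_{c_1n}(a)\le1/4$. If $g$ vanishes outside an interval of length $a$ and $\bv g\le1$, then for every coset $\LL'$,
\[
\Big|v\sum_{\LL'}g(u)\gamma_n(T)-\int g\Big|+\sqrt n\,\Big|\sum_{\LL'}g(u)\nabla\gamma_n(T)\Big|\le Ca(\ee+e^{-cn}).
\]
\end{lemma}

\begin{proof}
Put $R=1/(8a\ee)$. By (a),
\begin{equation}\label{res}
e^{-\sigma^2n|\omega|^2}\le\ee(1+a|t|)\qquad\text{for }(t,\omega)\in\LL^\vee,\ |t|\ge1.
\end{equation}
The right side is at most $1/2$ when $|t|\le2R$. With (c), this shows that $|\omega|\ge c/\sqrt n$ for every non-zero dual point with $|t|\le2R$. Taking differences, we see that the components $\omega$ of the dual points with $|t|\le R$ are $c/\sqrt n$-separated. Hence
\begin{equation}\label{sep}
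\sum_{(t,\omega)\in\LL^\vee,\,|t|\le R}e^{-\sigma^2n|\omega|^2}\le C.
\end{equation}

Fix an even Schwartz probability density $k$ with $k(0)>0$ and $\hat k$ supported in $[-1,1]$, and let $k_R(u)=Rk(Ru)$. For $n'\in\{n,2n\}$ let $\mu=v\sum_{\LL'}\gamma_{n'}(T)\delta_u$. By \eqref{poisson} and \eqref{sep}, $\mu*k_R\le C$. Therefore $\mu(I)\le C(|I|+1/R)$ for every interval $I$. Cutting $\R$ into intervals of length $|s|+1/R$, we obtain $\int|g(u)-g(u-s)|\mu(du)\le C(|s|+1/R)$, and so
\[
\int|g-g*k_R|\,d\mu\le C/R\le Ca\ee .
\]
As $\sqrt n|\nabla\gamma_n|\le C\gamma_{2n}$, we may replace $g$ by $g*k_R$ in both sums and apply Poisson's formula. The origin contributes $\int g$ to the first sum and $0$ to the second. Only points with $|t|\le R$ remain. Since $|\hat g(t)|\le Ca/(1+a|t|)$, each of them contributes at most $Ca(\ee+e^{-cn})e^{-\sigma^2n|\omega|^2}$, by \eqref{res} and (c). We conclude by \eqref{sep}.
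\end{proof}

\subsection{Proof of Theorem \ref{Tint}}

We may assume that $g(0)=0$ and $\bv g\le1$. Multiply the formula of Proposition \ref{Pfine}, taken at $(u,T)$, by $g(u)$, and sum over $(u,T)\in\by+\LL_n(x,x')$. Put $\bar R=R_n(y,z)e^{-c(z-y)^2/n}$. By \eqref{BVh} and Lemma \ref{Lequi}, the first term gives the integral in $\Delta_n(g)$ up to $O(a\bar R(\ee+e^{-cn}))$. The second term is bounded by the same quantity times $n^{-1/2}\log n$. The remainders add up to at most $C\bar Rn^{-1/2}\sum|g(u)|\gamma_{Cn}(T)$, which is $O(a\bar Rn^{-1/2})$ by Lemma \ref{Lequi} at time $Cn$. \qed

\subsection{Proof of Theorem \ref{Tcrit}}

The first point follows from Theorem \ref{Tint}, because $\ee_{cn}(a)\le\ee_n(a)^c$ for $c\le1$.

For the second, suppose that $\ee_n(a_n)\not\to0$. Along a subsequence there are $t_n'\ge1$ with $a_nt_n'\le C$ and $n\,d(t'_n\alpha)^2\le C$. By \ref{M3}, $t_n'\to\infty$. By (b) there are $(t_n,\omega_n)\in\LL^\vee$ with $t_n\to\infty$, $a_nt_n\le C$ and $n|\omega_n|^2\le C$. Let $\phi$ be a smooth probability density supported in $J$, and put
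\[
g_n(u)=\phi(u)e^{-2\pi it_nu}/W(x',u).
\]
Cut $J$ into $O(1/a_n)$ intervals of length at most $a_n$. The BV norms of the resulting pieces of $g_n$ add up to $O(1/a_n)$. So \eqref{koksma} and the assumption give $n^{3/2}\Delta_n(g_n)\to0$. The ratio $n^{3/2}h_n(V,W(x',u))/W(x',u)$ converges uniformly on $J$ to a positive constant. By the Riemann--Lebesgue lemma, $n^{3/2}\cE_n(g_n)\to0$.

On the other hand, by Theorem \ref{Tpoint} and \eqref{elem}, $n^{3/2}\cE_n(g_n)$ is, up to $o(1)$, a fixed positive multiple of $v\sum\phi(u)e^{-2\pi it_nu}\gamma_n(T)$. In \eqref{poisson} the point $-(t_n,\omega_n)$ contributes a term of modulus $e^{-2\pi^2\sigma^2n|\omega_n|^2}\ge c$. The other terms add up to at most
\[
C\sum_{(t,\omega)\in\LL^\vee\setminus\{0\}}|\hat\phi(t)|\,e^{-\pi^2\sigma^2n|\omega|^2},
\]
which tends to $0$ by (c) and dominated convergence. This is a contradiction. \qed

\subsection{Removal of the logarithm in Theorem \ref{Tpoint}}\label{Slog}

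Assume \eqref{D}. By the Markov property,
\[
\E_x(N_\tau T_\tau;\tau=k+1)=\E_x\big(\psi(X_k,y+S_k)T_k;\tau>k\big)+O(\PP_x(\tau=k+1)),
\]
where each $\psi(x',\cdot)$ has bounded variation and bounded support in $(0,\infty)$. We have $T\gamma_k(T)=-\sigma^2k\nabla\gamma_k(T)$. So the part of Theorem \ref{Tpoint} already proved, Lemma \ref{Lequi} and \eqref{epsD} bound the first term by $C(1+y^+)k^{-1}(k^{-\kappa}+k^{-1/2}\log k)$ for large $k$. Thus $|b_n(x,y)|\le C(1+y^+)$, and likewise for $b_n^*$. Hence $|B_n(z)|\le CR_n(y,z)e^{-c(z-y)^2/n}$, and Proposition \ref{Pfine} gives the claim. \qed

\section{Proof of Theorem \ref{Texp} and Corollary \ref{Cor}}\label{Sexp}

Condition \eqref{D} is assumed in Sections \ref{Sfree}--\ref{Snormal}.

\subsection{Preliminary results}\label{Sfree}

Note that $\bP^n_{t\alpha}(x,x')=\E_x(e^{2\pi itS_n};X_n=x')$. Let $\varsigma$ be a smooth even function, equal to $1$ on $[-t_0,t_0]$ and supported in $[-2t_0,2t_0]$, with $t_0$ small. Put
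\[
\tilde p_n(x,x',u)=\int\varsigma(t)\,\bP^n_{t\alpha}(x,x')\,e^{-2\pi itu}\,dt .
\]
Expanding \eqref{pert} in powers of $t$ gives the usual Edgeworth series: for every $K$, uniformly in $u$,
\begin{equation}\label{edge}
\tilde p_n(x,x',u)=\sum_{q\ge3p\ge0}c_{p,q}(x,x')\,n^p\varphi_n^{(q)}(u)+O(n^{-K}),
\end{equation}
with a finite sum depending on $K$.

\begin{lemma}\label{Lesseen}
Uniformly in the intervals $I$,
\[
\PP_x(X_n=x',S_n\in I)=\int_I\tilde p_n(x,x',u)\,du+O(n^{-1/2-\kappa}).
\]
\end{lemma}

\begin{proof}
Let $R=n^\kappa$. Since $|\tilde p_n|\le Cn^{-1/2}$, Esseen's smoothing inequality \cite[Chapter V]{Pet} and Lemma \ref{Lgap} bound the error by
\[
\frac C{R\sqrt n}+C\int_{t_0}^Re^{-2cn\,d(t\alpha)^2}\frac{dt}t\le Cn^{-1/2-\kappa}+Cn^{-\kappa}\int_0^Re^{-cn\,d(t\alpha)^2}dt,
\]
where we used \eqref{D} as in \eqref{epsD}. By (b), the last integral is at most
\[
\sum_{(t',\omega)\in\LL^\vee,\,|t'|\le R+C}e^{-cn|\omega|^2}\int_\R e^{-cn(t-t')^2}dt .
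\]
By (a), (c) and \eqref{D}, these $\omega$ are $c/\sqrt n$-separated. So the expression is $O(n^{-1/2})$.
\end{proof}

\subsection{A formula for the generating function}

Let $\mathcal L$ be the Banach algebra of bounded operators on the bounded Borel functions on $(0,\infty)$ which are also bounded on BV. Its norm $\sn\cdot$ is the larger of the two operator norms. Let $\wn\cdot$ be the operator norm from BV to the bounded functions. Then
\begin{equation}\label{ideal}
\wn B\le\sn B,\qquad\wn{B_1BB_2}\le\sn{B_1}\wn B\sn{B_2}.
\end{equation}
Let $\mathcal W$ be the Banach algebra of series $B(s)=\sum_{n\ge0}s^nB_n$ with $\sum\sn{B_n}<\infty$. For a finite measure $\mu$ on $\R$ put $\mathcal T(\mu)g(y)=\int g(y+u)\one_{\{y+u>0\}}\mu(du)$. By \eqref{koksma},
\begin{equation}\label{Tnorm}
\sn{\mathcal T(\mu)}\le C|\mu|(\R),\qquad\wn{\mathcal T(\mu)}\le C\sup_I|\mu(I)|.
\end{equation}
Moreover $\mathcal T(\mu)\mathcal T(\mu')=\mathcal T(\mu*\mu')$ if $\mu$ is carried by $[0,\infty)$ or $\mu'$ by $(-\infty,0]$.

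Let $\rho=\inf\{k\ge1:X_k=o\}$, which has an exponential tail. Define $\mu_s=\E_o(s^\rho\delta_{S_\rho})$ and
\begin{align*}
G_ng(y)&=\E_o(g(y+S_n);X_n=o,\tau_y>n),\\
D_ng(y)&=\E_o(g(y+S_n);\rho=n,\,y+S_n>0,\,\tau_y<n).
\end{align*}
Splitting at the visits to $o$ gives $G(s)=(I-\mathcal T(\mu_s)+D(s))^{-1}$ as power series. The series $G^\circ(s)=(I-\mathcal T(\mu_s))^{-1}$ describes the walk killed in the state $o$ only.

Let $\Omega$ be multiplication by $e^{-\eta y}$, and set $\sG=\Omega G\Omega$, $\sG^\circ=\Omega G^\circ\Omega$ and $\sD=\Omega^{-1}D\Omega^{-1}$. The resolvent identity reads $\sG^\circ-\sG=\sG^\circ\sD\sG=\sG\sD\sG^\circ$, whence
\begin{equation}\label{resolvent}
\sG=(I+\sG^\circ\sD)^{-1}\sG^\circ,\qquad(I+\sG^\circ\sD)^{-1}=I-\sG\sD .
\end{equation}
For a given trajectory, the values of $y$ which contribute to $D_n$ form an interval, on which $y$ and $y+S_n$ are at most $n\max|f|$. We can therefore fix $\eta>0$ so small that $\sn{\sD_n}\le Ce^{-cn}$.

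\begin{lemma}\label{Lapriori}
One has $\sn{\sG_n}\le Cn^{-3/2}$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $m_n=-\min_{0\le k\le n}S_k$. A given trajectory maps $g$ to the function $y\mapsto e^{-\eta(2y+S_n)}g(y+S_n)\one_{\{y>m_n\}}$. This map has norm at most $Ce^{-\eta(2m_n+S_n)}$ in $\mathcal L$. On $\{j-1\le m_n<j\}$ we have $\tau_j>n$. So, by \eqref{up2},
\[
\sn{\sG_n}\le C\sum_{j\ge1}e^{-\eta j}\,\E_o(e^{-\eta(j+S_n)};\tau_j>n)\le Cn^{-3/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lfact}
One has $\sG^\circ=e^{\Lambda_-}\Omega^2e^{\Lambda_+}$ with $\Lambda_\pm\in\mathcal W$. Moreover, in $\mathcal L^3$,
\[
\Theta(s):=(\Lambda_-(s),\Lambda_+(s),\sD(s))=\mathsf A(\sqrt{1-s})+\sum_{k\ge0}s^k\mathsf H_k,
\]
where $\mathsf A$ is a polynomial, $\sn{\mathsf H_k}\le C(1+k)^{-3/2}$ and $\wn{\mathsf H_k}\le C(1+k)^{-3/2-\kappa}$.
\end{lemma}

\begin{proof}
Write $\ell=\sum_{j\ge1}\mu_s^{*j}/j=\sum_{n\ge1}s^n\ell_n$, and let $\ell^+,\ell^-$ be its restrictions to $[0,\infty)$ and $(-\infty,0)$. In the convolution algebra, $\delta_0-\mu_s=e^{-\ell^+}*e^{-\ell^-}$. Hence $G^\circ=e^{\mathcal T(\ell^-)}e^{\mathcal T(\ell^+)}$. Moving the weights gives the factorization, with $\Lambda_\pm=\mathcal T(e^{-\eta|u|}\ell^\pm(du))$.

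Let $\check\bP_{t\alpha}$ be $\bP_{t\alpha}$ without the row and the column of $o$. By the renewal equation and Cramer's rule, for $|s|<1$,
\[
\frac1{1-\E_o(s^\rho e^{2\pi itS_\rho})}=(I-s\bP_{t\alpha})^{-1}(o,o)=\frac{\det(I-s\check\bP_{t\alpha})}{\det(I-s\bP_{t\alpha})}.
\]
Taking logarithms gives $\int e^{2\pi itu}\ell_n(du)=(\operatorname{tr}\bP^n_{t\alpha}-\operatorname{tr}\check\bP^n_{t\alpha})/n$. So, up to a measure of exponentially small mass, $\ell_n(du)=n^{-1}\sum_x\PP_x(X_n=x,S_n\in du)$.

By Lemma \ref{Lesseen}, the measure $e^{-\eta|u|}\ell_n(du)$ has mass $O(n^{-3/2})$. Now expand the Gaussian terms of \eqref{edge} in powers of $u^2/n$. We find polynomials $P_j$ such that, on every interval, this measure differs by $O(n^{-3/2-\kappa})$ from
\[
e^{-\eta|u|}\sum_{0\le j<\kappa}n^{-3/2-j}P_j(u)\,du .
\]
The $n$-th coefficient of $(1-s)^{j+1/2}$ has an expansion in the powers $n^{-3/2-j-i}$, $i\ge0$, with a non-zero first term. After changing the $P_j$, we may thus replace $n^{-3/2-j}$ by this coefficient. The lemma follows from \eqref{Tnorm}.
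\end{proof}

\subsection{The point (1) implies the point (2)}

\begin{proposition}\label{PG}
There are bounded operators $\mathsf U_j$ from BV to the bounded functions such that $\wn{\sG_n-\sum_{0\le j<\kappa}n^{-3/2-j}\mathsf U_j}\le Cn^{-3/2-\kappa}$.
\end{proposition}

\begin{proof}
By \eqref{resolvent}, $\sG=\Xi(\Theta)$, where
\[
\Xi(a_1,a_2,a_3)=(I+e^{a_1}\Omega^2e^{a_2}a_3)^{-1}e^{a_1}\Omega^2e^{a_2}.
\]
The inverse exists in $\mathcal W$, by \eqref{resolvent} and Lemma \ref{Lapriori}. It therefore stays bounded on a neighbourhood of $\Theta$ in $\mathcal W^3$, and on a neighbourhood $\mathcal N$ of the compact set $\{\Theta(s):|s|\le1\}$ in $\mathcal L^3$.

The differentials of $e^a$ and $a^{-1}$ are $H\mapsto\int_0^1e^{\lambda a}He^{(1-\lambda)a}d\lambda$ and $H\mapsto-a^{-1}Ha^{-1}$. So, on these neighbourhoods, $D^p\Xi(H_1,\dots,H_p)$ is a finite sum of averages of products. In each product one component of each $H_i$ occurs once, and all other factors are bounded. By \eqref{ideal}, on $\mathcal N$ and for any $i$,
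\begin{equation}\label{multi}
\wn{D^p\Xi(H_1,\dots,H_p)}\le C_p\,\wn{H_i}\prod_{l\ne i}\sn{H_l}.
\end{equation}

\emph{Truncation.} For large $N$ put
\[
\Phi_N(s,u)=\Xi\Big(\mathsf A(u)+\sum_{k\le N}s^k\mathsf H_k\Big),\qquad\sG^N(s)=\Phi_N(s,\sqrt{1-s})\in\mathcal W .
\]
Integrate $D\Xi$ along the segment which joins $\Theta$ to its truncation in $\mathcal W^3$. This writes $\sG-\sG^N$ as a finite sum of averages of products $B_1BB_2$, where $B_1,B_2$ are bounded in $\mathcal W$ and $B$ is a component of $\sum_{k>N}s^k\mathsf H_k$. By \eqref{ideal},
\begin{equation}\label{trunc}
\sup_n\wn{\sG_n-\sG^N_n}\le CN^{-3/2-\kappa}.
\end{equation}

\emph{Analytic continuation.} Let $s_N=N^{1/(4N)}$. By convexity, $s_N^k-1\le kN^{-3/4}$ for $k\le N$, so
\begin{equation}\label{radius}
\sum_{k\le N}(1+k)^{-3/2}(s_N^k-1)\le CN^{-1/4}.
\end{equation}
Compare $s$ with the nearest point of the closed unit disc. For large $N$, the argument of $\Xi$ in $\Phi_N(s,u)$ lies in $\mathcal N$ in the following two cases:
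\begin{itemize}
\item $|s|\le s_N$, $s\notin[1,s_N]$ and $u=\sqrt{1-s}$;
\item $s\in[1,s_N]$ and $|u|\le u_0$, for a small fixed $u_0$.
\end{itemize}
Cauchy's formula on the slit disc gives
\begin{equation}\label{cut}
\sG^N_n=\int_0^{s_N-1}J_N(t)\,t^{1/2}(1+t)^{-n-1}dt+O(s_N^{-n}),
\end{equation}
where, writing $\Phi_N(s,u)=\sum_l\Phi_{N,l}(s)u^l$,
\[
J_N(t)=\frac{\Phi_N(1+t,-i\sqrt t)-\Phi_N(1+t,i\sqrt t)}{2\pi i\sqrt t}=-\frac1\pi\sum_{l\ge0}(-t)^l\,\Phi_{N,2l+1}(1+t).
\]

\emph{Derivatives along the slit.} Let $s\in[1,s_N]$, $|u|\le u_0$ and $j\ge1$. By the chain rule, $\partial_s^j\Phi_N$ is a sum of terms $D^p\Xi(\mathsf H_{k_1},\dots,\mathsf H_{k_p})$ with $p\le j$ and $k_i\le N$. The coefficient of such a term is at most $C(1+k_*)^js^{k_1+\dots+k_p}$, where $k_*=\max k_i$. Use \eqref{multi} with the weak norm on the largest index. The term is then bounded by $C(1+k_*)^{j-\kappa}\prod_i(1+k_i)^{-3/2}s^{k_i}$, and \eqref{radius} gives
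\[
\wn{\partial_s^j\Phi_N(s,u)}\le C_jN^{\max(j-\kappa,0)}.
\]
For $N'>N$, interpolate linearly between the two truncations and differentiate also in the interpolation parameter. Every term then has $k_*>N$, so
\[
\wn{\partial^j_s(\Phi_{N'}-\Phi_N)(1,u)}\le CN^{j-\kappa}\qquad(0\le j<\kappa).
\]
By Cauchy's estimates in $u$, the same bounds hold for $J_N^{(j)}(t)$ and for $(J_{N'}-J_N)^{(j)}(0)$. In particular $J^{(j)}_N(0)/j!$ has a limit $\mathsf C_j$ in the norm $\wn\cdot$ for $j<\kappa$. Taylor's formula yields
\[
\Big\lVert J_N(t)-\sum_{0\le j<\kappa}\mathsf C_jt^j\Big\rVert_{\mathrm w}\le C\sum_{j=0}^{\lceil\kappa\rceil}N^{j-\kappa}t^j\qquad(0\le t\le s_N-1).
\]

\emph{Conclusion.} Take $N=\lfloor n/(8\kappa+16)\rfloor$, so that $s_N^{-n/2}\le Cn^{-\kappa-2}$. Then
\[
\int_0^{s_N-1}t^{j+1/2}(1+t)^{-n-1}dt=\mathrm B\big(j+\tfrac32,\,n-j-\tfrac12\big)+O(n^{-\kappa-2}).
\]
This beta function has an expansion in the powers $n^{-3/2-j-i}$, $i\ge0$. The proposition follows from \eqref{trunc} and \eqref{cut}.
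\end{proof}

Now let $y\le L$ and let $g$ vanish outside $[0,L]$, with $\bv g\le1$. Splitting at the first and the last visit to $o$ gives
\[
\cE_n(g)=\sum_{k\ge1,\ l\ge0,\ k+l\le n}I_k(\sG_{n-k-l}\,g_l)+O(e^{-cn}),
\]
where
\begin{align*}
I_k(\psi)&=\E_x\big(e^{\eta(y+S_k)}\psi(y+S_k);\rho=k,\tau_y>k\big),\\
g_l(u)&=e^{\eta u}\,\E_o\big(g(u+S_l);X_l=x',\rho>l,\tau_u>l\big).
\end{align*}
As $\eta$ is small, $|I_k(\psi)|\le Ce^{-ck}\sup|\psi|$ and $\bv{g_l}\le Ce^{-cl}$. Convolution with exponentially decreasing sequences preserves the form of the expansion in Proposition \ref{PG}. This proves (2).

Let $\psi(x',u)$ be a polynomial in $u$ for each $x'$. On $u>0$, the function $u\mapsto\E_{x'}(\psi(X_1,u+S_1);u+S_1\le0)$ has bounded variation and bounded support. Applying (2) at time $k-1$, we get numbers $a^{(j)}$ with
\begin{equation}\label{exit}
\E_x(\psi(X_k,y+S_k);\tau_y=k)=\sum_{0\le j<\kappa}a^{(j)}k^{-3/2-j}+O(k^{-3/2-\kappa}).
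\end{equation}
The case $\psi=1$ is the first point of Corollary \ref{Cor}.

\subsection{The point (1) implies the point (3)}\label{Snormal}

Fix $x,y,x',b$ and let $n$ be large. Uniformly in $u>0$,
\begin{equation}\label{hlead}
\nu(x')h_n(V,W(x',u))=n^{-1}Q_0(u/\sqrt n)e^{-u^2/(2\sigma^2n)}+O(n^{-3/2}),
\end{equation}
with $Q_0$ as in \eqref{lead}. For $\kappa\le1/2$, (3) thus follows from Theorem \ref{Tint} and \eqref{epsD}. Let $\kappa>1/2$.

\emph{Smoothing.} Put $a=n^{1/2-\kappa}$. Let $g_0$ be the convolution of $g$ with $a^{-1}\phi(\cdot/a)$, where $\phi$ is a smooth probability density supported in $[-1,1]$, and let $g_1=g-g_0$. Then $\bv{g_1}\le2$, $\int|g_1|\le Ca$ and $\int g_1=0$. Cut $g_1$ into pieces carried by intervals of length $a$. Their BV norms add up to at most $C(\bv{g_1}+a^{-1}\int|g_1|)\le C$. Since $\ee_{cn}(a)\le Cn^{-1/2}$, Theorem \ref{Tint} gives $\Delta_n(g_1)=O(an^{-3/2})=O(n^{-1-\kappa})$. The left side of \eqref{hlead}, and any density of the form appearing in (3), oscillate by $O(n^{-3/2})$ on the support of $g_1$. So $g_1$ contributes $O(n^{-1-\kappa})$ to both sides of (3), and it remains to treat $g_0$.

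\emph{Reflection.} Let $F_m(x'',s)=\E_{x''}(g_0(s+S_m)-g_0(-s-S_m);X_m=x')$. Since $g_0$ vanishes on $(-\infty,0]$,
\begin{equation}\label{refl}
\cE_n(g_0)=F_n(x,y)-\E_x\big(F_{n-\tau}(X_\tau,y+S_\tau);\tau\le n\big).
\end{equation}
We claim that, uniformly in bounded $s$ and in $0\le m\le n$,
\begin{equation}\label{Fm}
F_m(x'',s)=\sum_{q\ge3p,\ q\text{ odd}}\psi_{p,q}(x'',s)\int g_0(u)\,m^p\varphi_m^{(q)}(u)\,du+O(n^{-1-\kappa}).
\end{equation}
Here the sum is finite, the $\psi_{p,q}$ are polynomials in $s$, and the terms are $0$ for $m=0$.

If $m<n^{1-1/(4\kappa)}$, then $F_m$ and the sum are both smaller than any power of $n$, by \eqref{azuma} and because $z\ge b\sqrt n$. For larger $m$ we use Fourier inversion. When $t_0\le|t|\le n^{\kappa-3/8}$, Lemma \ref{Lgap} and \eqref{D} give $\|\bP^m_{t\alpha}\|\le C\exp(-cn^{1/(8\kappa)})$. When $|t|\ge n^{\kappa-3/8}=n^{1/8}/a$, we use $|\hat g_0(t)|\le C_K(a|t|)^{-K}$, valid for every $K$. So the law of $S_m$ may be replaced by $\tilde p_m$. Now apply \eqref{edge} and Taylor's formula in $s$. The derivatives of even order cancel between the two terms of $F_m$, which proves \eqref{Fm}.

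\emph{Summation over the exit time.} By \eqref{Fm}, $F_n(x,y)$ has the form required in (3). For the other term of \eqref{refl}, fix $p,q$ and $\zeta=u/\sqrt n\ge b/2$. Put $\Phi(t)=(1-t)^p\varphi^{(q)}_{1-t}(\zeta)$ for $0\le t<1$, and $\Phi(t)=0$ for $t\ge1$. All derivatives of $\Phi$ are bounded uniformly in $\zeta\ge b/2$, and
\[
(n-k)^p\varphi^{(q)}_{n-k}(u)=n^{p-(q+1)/2}\,\Phi(k/n),\qquad p-(q+1)/2\in\{-1,-2,\dots\}.
\]
Let $a_k$ be the left side of \eqref{exit} with $\psi=\psi_{p,q}$. It suffices to expand $\sum_{k\ge1}a_k\Phi(k/n)$ in powers of $n^{-1/2}$ up to $O(n^{-\kappa})$, with coefficients in the space $\mathcal P$ of polynomials in $\zeta$ multiplied by $e^{-\zeta^2/(2\sigma^2)}$.

We have $\Phi(t)=\sum_{i<\kappa}\Phi^{(i)}(0)t^i/i!+O(t^\kappa)$ for all $t\ge0$, and $\Phi^{(i)}(0)\in\mathcal P$. The remainders $e_k$ in \eqref{exit} satisfy $\sum k^\kappa|e_k|<\infty$, so their contribution has the required form.

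For the main terms of \eqref{exit}, let $\tilde\Phi(s)=\int_0^1t^{s-1}\Phi(t)\,dt$. This function extends meromorphically, with simple poles at $s=-i$, $i=0,1,\dots$, of residues $\Phi^{(i)}(0)/i!$. It decreases rapidly on vertical lines. With $\zeta_R$ the Riemann zeta function, Mellin inversion expresses $\sum_kk^{-3/2-j}\Phi(k/n)$ as an integral of $\tilde\Phi(s)\zeta_R(s+\frac32+j)n^s$ over a vertical line. Moving the line to the left gives
\[
\sum_{k\ge1}k^{-3/2-j}\Phi(k/n)=n^{-1/2-j}\tilde\Phi(-\tfrac12-j)+\sum_{0\le i<\kappa}\zeta_R(\tfrac32+j-i)\frac{\Phi^{(i)}(0)}{i!\,n^i}+O(n^{-\kappa}).
\]

It remains to check that $\tilde\Phi(-\frac12-j)\in\mathcal P$. By integration by parts, it is a multiple of $\int_0^1t^{-1/2}\Phi^{(j+1)}(t)\,dt$. Since $m\varphi_m'(\zeta)=-\zeta\varphi_m(\zeta)/\sigma^2$ and $q\ge2p$, the function $m^p\varphi^{(q)}_m(\zeta)$ is a linear combination, with constant coefficients, of functions $\zeta^i\varphi_m^{(l)}(\zeta)$. By the heat equation, $\Phi^{(j+1)}(t)$ is then a combination of functions $\zeta^i\varphi^{(l)}_{1-t}(\zeta)$ with $l\ge2$. Finally, the Laplace transform of $m\mapsto\varphi_m(\zeta)$ is $e^{-\zeta\sqrt{2s}/\sigma}/(\sigma\sqrt{2s})$, which gives
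\[
\int_0^1t^{-1/2}\varphi'_{1-t}(\zeta)\,dt=-\frac{\sqrt{2\pi}}\sigma\,\varphi_1(\zeta)\qquad(\zeta>0).
\]
Differentiating this identity in $\zeta$ completes the proof of (3).

\subsection{The converse implications}

A good rational approximation of $\alpha$ opens gaps in the conditioned law.

\begin{lemma}\label{Lholes}
Fix $x,y,x'$ and an integer $p\ge1$. Let $t\to\infty$ and $n\to\infty$ along sequences with $n\,d(t\alpha)^2\to0$, and let $z\ge0$ depend on $n$. Then there are intervals $I\subset[z,z+1]$ of length $1/(2pt)$ such that $\cE_{ln}(\one_I)=o(R_n(y,z)/t)$ for $l=1,\dots,p$.
\end{lemma}

\begin{proof}
Choose $K\to\infty$ with $K\sqrt n\,d(t\alpha)\to0$. Call a point $(u,T)\in\by+\LL_{ln}(x,x')$ central if $u\in[z,z+1]$ and $|T|\le K\sqrt n$. Two central points with the same $l$ differ by $Ak$, where $k\in\Z^r$ and $|k|\le CK\sqrt n$. So $t(u-u')=\ps{t\alpha}k$ is within $o(1)$ of an integer.

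Modulo $1$, the numbers $tu$ of all central points thus lie in $p$ arcs of length $o(1)$, and they miss an arc of length $1/(2p)$. Hence $[z,z+1]$ contains at least $t-2$ disjoint intervals of length $1/(2pt)$ which are free of central points. By \eqref{up1} and \eqref{elem}, the other points with $u\in[z,z+1]$ have total mass $o(R_n(y,z))$, summed over $l$. One of these intervals therefore has the stated property.
\end{proof}

Suppose that \eqref{D} fails. By \ref{M3} there is a sequence $t\to\infty$ with $t^{1/\kappa}d(t\alpha)^2\to0$. With $n=\lceil t^{1/(2\kappa)}/d(t\alpha)\rceil$ we have $n\,d(t\alpha)^2\to0$ and $n^{-\kappa}=o(1/t)$. Fix $x,y$ with $V(x,y)>0$.

Assume (2). Fix $z$ with $W(x',z)\ge1$, let $p=\lceil\kappa\rceil$, and take $I$ from Lemma \ref{Lholes}. By Vandermonde's determinant there are $\lambda_1,\dots,\lambda_p$ with $\sum_l\lambda_ll^{-j}=\one_{\{j=0\}}$ for $0\le j<p$. Then, by \eqref{lead},
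\[
\frac ct\le U_0(x,y,x',\one_I)=\sum_{l=1}^p\lambda_l\,(ln)^{3/2}\cE_{ln}(\one_I)+O(n^{-\kappa})=o(1/t),
\]
which is absurd.

Assume (3), and take $p=1$ and $z=\sqrt n$ in Lemma \ref{Lholes}. Since $Q_0(1)>0$, the expansion gives $n\cE_n(\one_I)\ge c/t-O(n^{-\kappa})$. The lemma gives $n\cE_n(\one_I)=o(1/t)$, again a contradiction. Theorem \ref{Texp} is proved. \qed

\medskip

We finish with the second point of Corollary \ref{Cor}. For each integer $q\ge1$ choose $n(q)\ge q$ with $\delta_{n(q)}\le q^{-2}$. By Baire's theorem there is an irrational $\theta$ with $\operatorname{dist}(q\theta,\Z)<1/n(q)$ for infinitely many $q$. Take independent steps uniform on $\{0,1,\theta\}$ and subtract their mean. Then $\alpha=(1,\theta)$ and \ref{M1}--\ref{M3} hold. Fix $x,y,x',z$ with $V(x,y)>0$ and $W(x',z)\ge1$. Lemma \ref{Lholes}, with $t=q$, $n=n(q)$ and $p=1$, gives intervals $I\subset[z,z+1]$ such that $n^{3/2}|\Delta_n(\one_I)|\ge c/q\ge cq\,\delta_n$. \qed

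\end{document}
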